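\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tm}{T_{\max}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Predator-prey systems with density-dependent motion]{A short proof of global boundedness and stability for predator-prey systems with density-dependent motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Jin and Wang on global boundedness and global stability for a planar predator-prey system in which the diffusion and the prey-taxis of the predator depend on the prey density. An elementary level set lemma shows that a peak of height $M$ in the predator density occupies an area of at least $c/M$. Such a peak carries entropy of order $\ln M$, so an entropy bound yields boundedness at once, without $L^p$ estimates or Moser iteration. The same lemma turns $L^2$ convergence into uniform convergence, and one quadratic functional replaces LaSalle's principle. As a by-product, the convergence rates are obtained without intra-specific competition among the predators.
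\end{abstract}

\maketitle

\section{Introduction}

Many predators slow down and turn more often where food is plentiful, and so accumulate in regions rich in prey. Kareiva and Odell \cite{KO} derived from this behavior a continuum model of prey-taxis, in which both the diffusivity of the predator and its drift up the prey gradient depend on the local prey density. With the usual predator-prey kinetics, the model reads
\begin{equation}\label{sys}
\begin{cases}
u_t=\nabla\cdot\big(d(v)\nabla u-u\chi(v)\nabla v\big)+u(\gamma F(v)-\theta-\alpha u), & x\in\Omega,\ t>0,\\
v_t=D\Delta v-uF(v)+f(v), & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Omega.
\end{cases}
\end{equation}
Here $u$ is the predator density, $v$ is the prey density, and $D,\gamma,\theta>0$ and $\alpha\ge0$ are constants. When $\chi=-d'$, the motion of the predator is described by the single term $\Delta(d(v)u)$, as in models of density-suppressed motility.

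Jin and Wang proved global boundedness and stability for \eqref{sys} in two dimensions, first for constant $d$ and $\chi$ \cite{JW17} and then for density-dependent ones \cite{JW21}. The purpose of this paper is to give a much shorter proof of the two main theorems of \cite{JW21}. We assume the following.
\begin{itemize}
\item[(H1)] $d,\chi\in C^2([0,\infty))$ and $d>0$.
\item[(H2)] $F\in C^1([0,\infty))$, $F(0)=0$ and $F'>0$ on $(0,\infty)$.
\item[(H3)] $f\in C^1([0,\infty))$, and there is $K>0$ such that $f(0)=f(K)=0$ and $f<0$ on $(K,\infty)$.
\end{itemize}
These conditions are implied by those of \cite{JW21}, where $\chi\ge0$ and $d'\le0$ are also required. The first result is \cite[Theorem 1.1]{JW21}.

\begin{theorem}[Global boundedness]\label{GB}
Let $\Omega\subset\R^2$ be a smoothly bounded domain, and let $u_0,v_0\in W^{1,p}(\Omega)$, $p>2$, be nonnegative and not identically zero. Suppose that {\rm(H1)--(H3)} hold and that $\alpha>0$ or $\chi=-d'$. Then \eqref{sys} has a unique global classical solution, with $u,v\in C(\bar\Omega\times[0,\infty))\cap C^{2,1}(\bar\Omega\times(0,\infty))$. It satisfies
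\[
0\le v\le K_0:=\max\{\|v_0\|_{L^\infty},K\},
\]
and there is $C>0$ such that
\begin{equation}\label{bound}
\|u(\cdot,t)\|_{L^\infty}\le C,\qquad \|\nabla v(\cdot,t)\|_{L^\infty}\le C(1+t^{-1/2})\qquad\text{for all }t>0.
\end{equation}
If $v_0\in W^{1,\infty}(\Omega)$, the term $t^{-1/2}$ can be omitted.
\end{theorem}

\begin{remark}
In \cite{JW21} the bound for $\|v(\cdot,t)\|_{W^{1,\infty}}$ is stated with no restriction on $t$. Since $v(\cdot,t)\to v_0$ uniformly as $t\to0$, it can hold near $t=0$ only if $v_0\in W^{1,\infty}(\Omega)$. For other data it has to be read for $t$ bounded away from $0$. Theorem \ref{GB} covers both situations.
\end{remark}

For the large time behavior one more condition is needed.
\begin{itemize}
\item[(H4)] The function $\phi=f/F$ satisfies $\phi'<0$ on $(0,\infty)$.
\end{itemize}
The prey-only state $(0,K)$ is always a steady state. If $\gamma F(K)>\theta$, there is also exactly one positive constant steady state $(u_*,v_*)$, given by
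\[
u_*=\phi(v_*),\qquad \gamma F(v_*)=\theta+\alpha u_*.
\]
Indeed, $\phi$ is positive precisely on $(0,K)$, and $\gamma F-\theta-\alpha\phi$ is strictly increasing, negative near $0$ and positive at $K$.

\begin{theorem}[Global stability]\label{GS}
In addition to the assumptions of Theorem \ref{GB}, let {\rm(H4)} hold.
\begin{enumerate}
\item If $\gamma F(K)\le\theta$, then $\|u\|_{L^\infty}+\|v-K\|_{L^\infty}\to0$ as $t\to\infty$. The decay is exponential if $\gamma F(K)<\theta$, and is $O(t^{-1/4})$ if $\gamma F(K)=\theta$.
\item If $\gamma F(K)>\theta$ and
\begin{equation}\label{Dcond}
D\ge\sup_{0<v\le K_0}\frac{u_*F(v)^2\chi(v)^2}{4\gamma F(v_*)F'(v)d(v)},
\end{equation}
then $\|u-u_*\|_{L^\infty}+\|v-v_*\|_{L^\infty}\to0$ exponentially as $t\to\infty$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.2]{JW21}, in which the case $\gamma F(K)=\theta$ and the exponential rate in (2) both require $\alpha>0$. The proofs differ from those of \cite{JW21} in three respects.
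\begin{itemize}
\item Boundedness is reached in \cite{JW21} through a chain of estimates: space-time bounds for $u$ and $\Delta v$, an $L^2$ bound for $u$ from Gagliardo--Nirenberg inequalities and a uniform Gronwall argument, then $\nabla v\in L^4$, $u\in L^p$, $\nabla v\in L^\infty$, and finally Moser iteration. Here one linear differential inequality bounds $\int_\Omega u\ln u$. A peak of height $M$ has area at least $c/M$ by Lemmas \ref{grad} and \ref{peak}, and hence $\ln M$ is bounded.
\item The uniform convergence rates in \cite{JW21} rest on H\"older and Schauder estimates and on an $L^4$ estimate for $\nabla u$. We need none of these, since Lemma \ref{peak} also passes from $L^2$ to $L^\infty$ convergence.
\item In \cite{JW21} the two steady states are treated separately, by LaSalle's principle and arguments taken from \cite{JW17}. We treat them together, by means of a quadratic functional which shows that the deviation of the prey from equilibrium controls that of the predator.
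\end{itemize}

Several ingredients are borrowed, although we prove them in the form we need. The duality estimate in Lemma \ref{dual} is that of \cite{JW21} and goes back to \cite{TW}. The Lyapunov functional in Lemma \ref{lyap} is that of \cite{JW17,JW21}. Deducing boundedness in the plane from an entropy bound is classical \cite{NSY}. This is done in \cite{JW17}, and in \cite{JWKS} for a Keller--Segel system with signal-dependent motility, in each case through further $L^p$ estimates. The quantity $ue^{-G(v)}$ behind our entropy is a familiar change of unknown, see \cite{FT}. Lemma \ref{peak} is a version of the truncation method of De Giorgi and Stampacchia \cite{St}, and the device of testing at a time when the truncation is largest appears in \cite[Chapter 4]{WYW}. Adding a cross term to a Lyapunov functional is standard in hypocoercivity \cite{Vi}.

The length scale $M^{-1/2}$ at density $M$ is also central to the recent work of Ahn, Kang and Lee \cite{AKL} and of Ahn and Hwang \cite{AH} on planar chemotaxis-fluid systems. In particular, \cite[Lemma 4.2]{AKL} is a rescaled counterpart of Lemma \ref{grad}, and \cite[Lemma 4.6]{AH} shows that a ball of this radius around a peak carries a fixed mass. Those papers, and \cite{SWY} on the chemotaxis-consumption system in all dimensions, treat constant cell diffusivity by considerably longer arguments and do not cover \eqref{sys}.

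Section 2 contains the preliminaries. Theorems \ref{GB} and \ref{GS} are proved in Sections 3 and 4, and Section 5 gives an application. Apart from textbook facts, we quote only Amann's local existence theory and the gradient bound for the Neumann heat kernel.

\section{Local existence and preliminaries}

The assumptions of Theorem \ref{GB} are in force throughout. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The letters $c,C,C_1,\dots$ denote positive constants which may depend on $\Omega$, the coefficients and the initial data, but not on time or on the number $M$ below. The reaction terms are abbreviated as
\[
R_1=u(\gamma F(v)-\theta-\alpha u),\qquad R_2=f(v)-uF(v).
\]

\begin{lemma}[Local existence]\label{local}
Problem \eqref{sys} has a unique classical solution on a maximal interval $[0,\Tm)$, with $u,v\in C(\bar\Omega\times[0,\Tm))\cap C^{2,1}(\bar\Omega\times(0,\Tm))$. In $\bar\Omega\times(0,\Tm)$ we have $u>0$ and $0<v\le K_0$. If $\Tm<\infty$, then $u$ is unbounded.
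\end{lemma}

\begin{proof}
The diffusion matrix of \eqref{sys} is triangular, with positive diagonal entries $d(v)$ and $D$. For such systems and data in $W^{1,p}(\Omega)$, $p>2$, Amann's theory gives a unique maximal classical solution, which is global if it remains bounded in $L^\infty$; see \cite[Theorem 7.3]{A90}, \cite[Theorem 5.2]{A89} and \cite[Sections 14--15]{A93}. Positivity follows from the maximum principle and Hopf's lemma. Since $f(K_0)\le0$, the constant $K_0$ is a supersolution of the second equation, so $v\le K_0$.
\end{proof}

Thus the coefficients are only evaluated on $[0,K_0]$. In particular, there are constants $d_0,d_1$ and $C$ such that
\begin{equation}\label{coef}
0<d_0\le d(v)\le d_1,\qquad |\chi(v)|\le C,\qquad R_1\le Cu,\qquad |R_2|\le C(1+u).
\end{equation}

Next we estimate $\nabla v$ in terms of the maximum of $u$.

\begin{lemma}\label{grad}
If $M\ge1$, $T\le\Tm$ and $u\le M$ in $\Omega\times(0,T)$, then
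\[
\|\nabla v(\cdot,t)\|_\infty\le C(t^{-1/2}+M^{1/2})\qquad\text{for all }t\in(0,T).
\]
If $v_0\in W^{1,\infty}(\Omega)$, the term $t^{-1/2}$ can be omitted.
\end{lemma}

\begin{proof}
The Neumann heat kernel satisfies $|\nabla_x\Gamma(t,x,y)|\le Ct^{-3/2}e^{-|x-y|^2/(Ct)}$ for $0<t\le1$; see \cite{Mo} or \cite[Lemma 2.2]{SWY}. This gives the standard estimates
\[
\|\nabla e^{t\Delta}w\|_\infty\le C(1+t^{-1/2})\|w\|_\infty,\qquad
\|\nabla e^{t\Delta}w\|_\infty\le C\|w\|_{W^{1,\infty}}\qquad(t>0).
\]
(For the second, subtract the constant $w(x)$ from $w$. For $t>1$, use $e^{t\Delta}=e^{\Delta}e^{(t-1)\Delta}$ and the maximum principle.) Now write
\[
v_t=D\Delta v-Mv+(Mv+R_2),\qquad\text{where }|Mv+R_2|\le CM.
\]
By Duhamel's formula,
\[
\|\nabla v(\cdot,t)\|_\infty\le\|\nabla e^{Dt\Delta}v_0\|_\infty+CM\int_0^\infty(1+s^{-1/2})e^{-Ms}\,ds,
\]
and the last term is at most $CM^{1/2}$.
\end{proof}

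The following lemma is the main tool of the paper, and the only place where the dimension matters. It says that a solution whose forcing has size $\Lambda$ has peaks as wide as those of a function with Lipschitz constant of order $\Lambda$.

\begin{lemma}[Width of a peak]\label{peak}
Let $z\in C^{2,1}(\bar\Omega\times[t_0,t_1])$ solve
\begin{equation}\label{lin}
z_t=\nabla\cdot(a\nabla z+g)+h\ \text{ in }\Omega,\qquad (a\nabla z+g)\cdot\nu=0\ \text{ on }\partial\Omega,
\end{equation}
where $a,g,h$ are continuous, $a$ and $g$ are $C^1$ in $x\in\bar\Omega$, and
\[
a\ge a_0>0,\qquad |g|\le\Lambda,\qquad h\le\Lambda
\]
with $\Lambda>0$. Suppose that $M:=\max z>0$ and $z(\cdot,t_0)\le M/2$. Then for some $t\in[t_0,t_1]$,
\[
\big|\{z(\cdot,t)>M/2\}\big|\ge c\min\{1,M^2/\Lambda^2\},
\]
where $c>0$ depends only on $\Omega$ and $a_0$.
\end{lemma}

\begin{proof}
For $k\in[M/2,M)$ let $y=(z-k)_+$ and $m(k)=\sup_t|\{z(\cdot,t)>k\}|$. We may assume $m(M/2)\le|\Omega|/2$. Then $y(\cdot,t)$ vanishes on at least half of $\Omega$, and the planar Sobolev--Poincar\'e inequality gives
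\begin{equation}\label{sob}
\|y\|_1+\|y\|_2\le C\|\nabla y\|_1 .
\end{equation}
Choose a time at which $\|y\|_2$ is largest. It differs from $t_0$, since $y(\cdot,t_0)=0$ and $y\not\equiv0$. So at this time
\[
0\le\frac12\frac{d}{dt}\|y\|_2^2=\int_\Omega\big(-a|\nabla y|^2-g\cdot\nabla y+hy\big)\,dx\le-a_0\|\nabla y\|_2^2+C\Lambda\|\nabla y\|_1 .
\]
Since $\|\nabla y\|_1^2\le m(k)\|\nabla y\|_2^2$, it follows that $\|\nabla y\|_1\le C\Lambda m(k)$. By \eqref{sob} and the choice of the time,
\[
\|y(\cdot,t)\|_2\le C_1\Lambda\, m(k)\qquad\text{for all }t\in[t_0,t_1].
\]
Let $k'=(k+M)/2$. Chebyshev's inequality yields $(k'-k)m(k')^{1/2}\le C_1\Lambda m(k)$. As $k'-k=M-k'=(M-k)/2$, this says that
\begin{equation}\label{rec}
r(k')\le4C_1\Lambda\, r(k)^2,\qquad\text{where }r(k):=\frac{m(k)^{1/2}}{M-k}.
\end{equation}

The infimum $r_*$ of $r$ over $[M/2,M)$ is positive. Indeed, if $z(x_*,t_*)=M$ and $\ell>0$ is a Lipschitz constant of $z(\cdot,t_*)$, then $\{z(\cdot,t_*)>k\}$ contains $\Omega\cap B(x_*,(M-k)/\ell)$, whose area is at least a fixed multiple of $(M-k)^2$. Taking the infimum in \eqref{rec} gives $r_*\le4C_1\Lambda r_*^2$. Hence $r(M/2)\ge r_*\ge(4C_1\Lambda)^{-1}$, that is, $m(M/2)\ge M^2/(8C_1\Lambda)^2$.
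\end{proof}

\section{Boundedness of solutions}

The alternative ``$\alpha>0$ or $\chi=-d'$\,'' is used only in the next lemma.

\begin{lemma}\label{dual}
There is $H\in C^1((0,\Tm))$ such that
\[
0\le H\le C(1+\|u\|_2^2)\qquad\text{and}\qquad H'+\|u\|_2^2\le C .
\]
\end{lemma}

\begin{proof}
If $\alpha>0$, then
\[
\frac{d}{dt}\|u\|_1\le C\|u\|_1-\alpha\|u\|_2^2\le C-\frac\alpha2\|u\|_2^2,
\]
and we take $H=\frac2\alpha\|u\|_1$.

If $\chi=-d'$, let $w=u+\gamma v$, $\rho=d(v)u+\gamma Dv$ and $\delta=\theta/d_1$. Then $\partial_\nu\rho=0$, and the two equations add up to
\[
w_t+\delta\rho-\Delta\rho=(\delta d(v)-\theta-\alpha u)u+\gamma(\delta Dv+f(v))\le C .
\]
Let $\psi$ solve $\delta\psi-\Delta\psi=w$ with $\partial_\nu\psi=0$, so that $\psi\ge0$ and $\delta\|\psi\|_2\le\|w\|_2$. Testing by $\psi$ gives
\[
\frac12\frac{d}{dt}\int_\Omega w\psi\,dx+\int_\Omega\rho w\,dx\le C\|\psi\|_1\le C+\frac{d_0}2\|u\|_2^2 .
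\]
Since $\rho w\ge d_0u^2$, we can take $H=d_0^{-1}\int_\Omega w\psi\,dx$.
\end{proof}

We now bound the entropy. Fix $\tau\in(0,\Tm)$ and write $\ln_+=\max\{\ln,0\}$.

\begin{lemma}\label{ent}
We have $\int_\Omega u\ln_+u\,dx\le C$ for all $t\in[\tau,\Tm)$.
\end{lemma}

\begin{proof}
Put
\[
G(v)=\int_0^v\frac{\chi(\sigma)}{d(\sigma)}\,d\sigma,\qquad \xi=\ln u-G(v),\qquad S=\int_\Omega u(\xi-1)\,dx .
\]
The first equation becomes $u_t=\nabla\cdot(d(v)u\nabla\xi)+R_1$. Since $G(v)$ is bounded and $-u^2\ln u\le1$, we have $\xi R_1\le C(1+u^2)$. Therefore
\[
S'=\int_\Omega\big(-d(v)u|\nabla\xi|^2+\xi R_1-uG'(v)v_t\big)\,dx\le\frac12\|v_t\|_2^2+C(1+\|u\|_2^2).
\]
Testing the second equation by $v_t+v$ and using \eqref{coef}, we find
\begin{align*}
\|v_t\|_2^2+\frac D2\frac{d}{dt}\|\nabla v\|_2^2+D\|\nabla v\|_2^2
&=\int_\Omega\big(R_2(v_t+v)-vv_t\big)\,dx\\
&\le\frac12\|v_t\|_2^2+C(1+\|u\|_2^2).
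\end{align*}
When the two inequalities are added, $\|v_t\|_2^2$ cancels. By Lemma \ref{dual}, for a large constant $N$ the function $E=S+\frac D2\|\nabla v\|_2^2+NH$ then satisfies
\[
E'+\|u\|_2^2+D\|\nabla v\|_2^2\le C .
\]
Since also $E\le C(1+\|u\|_2^2+\|\nabla v\|_2^2)$, we get $E'+cE\le C$. So $E$ is bounded above on $[\tau,\Tm)$. Finally, $E\ge S\ge\frac12\int_\Omega u\ln_+u\,dx-C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GB}]
Let $M_0\ge2$ be an upper bound for $u$ on $\bar\Omega\times[0,\tau]$. Given $T\in(\tau,\Tm)$, let $M$ be the maximum of $u$ on $\bar\Omega\times[0,T]$, and suppose that $M\ge2M_0$. We apply Lemma \ref{peak} on $[\tau,T]$ with
\[
z=u,\qquad a=d(v),\qquad g=-u\chi(v)\nabla v,\qquad h=R_1 .
\]
By Lemma \ref{grad} and \eqref{coef} we may take $\Lambda=CM^{3/2}$. So at some time $t\in[\tau,T]$ the set $\{u>M/2\}$ has area at least $c/M$. At that time Lemma \ref{ent} gives
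\[
C\ge\int_\Omega u\ln_+u\,dx\ge\frac cM\cdot\frac M2\ln\frac M2=\frac c2\ln\frac M2 .
\]
Thus $M$ is bounded independently of $T$. Lemma \ref{local} now gives $\Tm=\infty$, and Lemma \ref{grad} gives the bounds for $\nabla v$.
\end{proof}

\section{Global asymptotic stability of solutions}

In this section the assumptions of Theorem \ref{GS} hold and $t\ge1$, so that $u$, $v$ and $\nabla v$ are bounded. Let $(u_s,v_s)$ denote $(0,K)$ in case (1) and $(u_*,v_*)$ in case (2), and set
\[
U=u-u_s,\qquad V=v-v_s,\qquad \kappa=\theta+\alpha u_s-\gamma F(v_s).
\]
In both cases $u_s=\phi(v_s)$, $\kappa\ge0$ and $\kappa u_s=0$. Hence
\begin{equation}\label{R}
\begin{aligned}
R_1&=\gamma u\big(F(v)-F(v_s)\big)-(\alpha u+\kappa)U&&=-(\alpha u+\kappa)U+O(|V|),\\
R_2&=f(v)-f(v_s)-u\big(F(v)-F(v_s)\big)-F(v_s)U&&=-F(v_s)U+O(|V|).
\end{aligned}
\end{equation}

We first reduce uniform convergence to convergence in $L^2$.

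\begin{lemma}\label{unif}
For all $t\ge2$,
\[
\|U(\cdot,t)\|_\infty+\|V(\cdot,t)\|_\infty\le C\max_{t-1\le s\le t}\big(\|U(\cdot,s)\|_2^2+\|V(\cdot,s)\|_2^2\big)^{1/4}.
\]
\end{lemma}

\begin{proof}
For $s\in[t-1,t]$ let $\zeta=s-t+1$ and $z=\pm\zeta U$. Then $z$ vanishes at $s=t-1$ and solves \eqref{lin} with $a=d(v)$, $g=\mp\zeta u\chi(v)\nabla v$ and $h=\pm(\zeta R_1+U)$. The functions $z,g,h$ are bounded by a constant $\Lambda$ independent of $t$. If $M=\max z>0$, Lemma \ref{peak} provides $s\in[t-1,t]$ such that $|U(\cdot,s)|>M/2$ on a set of area at least $cM^2$. Hence $M^4\le C\|U(\cdot,s)\|_2^2$, while $\pm U(\cdot,t)\le M$. The argument for $V$ is the same, with $a=D$ and $g=0$.
\end{proof}

\subsection{Two differential inequalities}
The Lyapunov functional of \cite{JW17,JW21} is, up to a constant factor,
\[
L=\int_\Omega\big(\Phi(u)+\gamma\Psi(v)\big)\,dx,
\]
where
\[
\Phi(u)=\int_{u_s}^u\Big(1-\frac{u_s}\sigma\Big)d\sigma\ge0,\qquad
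\Psi(v)=\int_{v_s}^v\Big(1-\frac{F(v_s)}{F(\sigma)}\Big)d\sigma\ge0 .
\]
Note that $\Phi(u)=u$ when $u_s=0$.

\begin{lemma}\label{lyap}
We have $L'\le-c\|V\|_2^2-\kappa\|u\|_1$.
\end{lemma}

\begin{proof}
Integrating by parts, we obtain $L'=\int_\Omega\big(-Q+\Phi'(u)R_1+\gamma\Psi'(v)R_2\big)\,dx$, where
\[
Q=u_sd(v)\Big|\frac{\nabla u}u-\frac{\chi(v)\nabla v}{2d(v)}\Big|^2+\Big(\frac{\gamma DF(v_s)F'(v)}{F(v)^2}-\frac{u_s\chi(v)^2}{4d(v)}\Big)|\nabla v|^2 .
\]
We have $Q\ge0$, trivially if $u_s=0$ and by \eqref{Dcond} otherwise. From \eqref{R} and $R_2=F(v)(\phi(v)-\phi(v_s)-U)$ we get
\[
\Phi'(u)R_1+\gamma\Psi'(v)R_2=-\alpha U^2-\kappa u-\gamma\big(F(v)-F(v_s)\big)\big(\phi(v_s)-\phi(v)\big).
\]
The last product is at least $cV^2$ for $0<v\le K_0$, because $F$ and $-\phi$ are strictly increasing and have positive derivatives at $v_s$.
\end{proof}

This inequality controls the prey, but gives no decay for the predator when $\alpha=\kappa=0$. To control the predator we use
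\[
P=\int_\Omega\big(U^2+UV+BV^2\big)\,dx,\qquad B\ge1,
\]
which is comparable to $\|U\|_2^2+\|V\|_2^2$.

\begin{lemma}\label{cross}
If $B$ is large enough, then $P'\le-cP+C\|V\|_2^2$.
\end{lemma}

\begin{proof}
We have $P'=\int_\Omega\big((2U+V)u_t+(U+2BV)v_t\big)\,dx$. After an integration by parts, the gradient terms contribute
\[
-\int_\Omega\Big(2d(v)|\nabla u|^2+\big(d(v)+D-2u\chi(v)\big)\nabla u\cdot\nabla v+\big(2BD-u\chi(v)\big)|\nabla v|^2\Big)dx .
\]
Since $u$ is bounded and $d(v)\ge d_0$, we can fix $B$ so large that the integrand is nonnegative. By \eqref{R} and Young's inequality, the reaction terms satisfy
\begin{align*}
(2U+V)R_1+(U+2BV)R_2&\le-F(v_s)U^2+C(|UV|+V^2)\\
&\le-\tfrac12F(v_s)U^2+CV^2 .
\end{align*}
As $F(v_s)>0$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{GS}}
Since $L\ge0$, Lemma \ref{lyap} shows that $\int_1^\infty\|V\|_2^2\,dt<\infty$. By Lemma \ref{cross} and dominated convergence,
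\[
P(t)\le e^{-c(t-1)}P(1)+C\int_1^te^{-c(t-s)}\|V(\cdot,s)\|_2^2\,ds\to0\qquad\text{as }t\to\infty .
\]
So $U$ and $V$ tend to $0$ uniformly, by Lemma \ref{unif}.

It remains to find the rates. By Lemmas \ref{lyap} and \ref{cross}, for a large constant $N$ the function $W=P+NL$ satisfies
\begin{equation}\label{W}
W'\le-c\big(P+\kappa\|u\|_1\big).
\end{equation}
In particular $W$ is nonincreasing, and Lemma \ref{unif} gives
\begin{equation}\label{rate}
\|U(\cdot,t)\|_\infty+\|V(\cdot,t)\|_\infty\le CW(t-1)^{1/4}\qquad\text{for }t\ge2 .
\end{equation}
For large $t$ we have $u\ge u_s/2$ and $v\ge v_s/2$. Taylor's formula then gives $\Psi(v)\le CV^2$, and also $\Phi(u)\le CU^2$ if $u_s>0$. For such $t$, we combine these bounds with \eqref{W}.
\begin{itemize}
\item If $\gamma F(K)>\theta$, then $W\le CP$, so $W'\le-cW$.
\item If $\gamma F(K)<\theta$, then $W\le C(P+\|u\|_1)$ and $\kappa>0$, so again $W'\le-cW$.
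\item If $\gamma F(K)=\theta$, then $U=u$ and $W\le C(P+\|u\|_1)\le CP^{1/2}$, so $W'\le-cW^2$.
\end{itemize}
Thus $W$ decays exponentially in the first two cases, and $W=O(1/t)$ in the third. By \eqref{rate} the proof is complete. \qed

\section{Application}

The removal of the condition $\alpha>0$ is relevant to the Rosenzweig--MacArthur kinetics, for which
\begin{equation}\label{RM}
F(v)=\frac v{\lambda+v},\qquad f(v)=\mu v\Big(1-\frac vK\Big),\qquad \alpha=0,
\end{equation}
with $\lambda,\mu>0$. Here $\phi'(v)=\mu(K-\lambda-2v)/K$, so (H4) holds when $\lambda>K$. Moreover $F^2/F'=v^2/\lambda$ and $\gamma F(v_*)=\theta$. Theorems \ref{GB} and \ref{GS} therefore give the following.

\begin{proposition}
Let $\Omega$, $u_0$, $v_0$ and $d$ be as in Theorem \ref{GB}, let $\chi=-d'$, and assume \eqref{RM} with $\lambda>K$. Then the solution of \eqref{sys} is global and bounded, and it behaves as follows.
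\begin{itemize}
\item If $\frac{\gamma K}{\lambda+K}\le\theta$, it converges uniformly to $(0,K)$. The rate is exponential when the inequality is strict, and $O(t^{-1/4})$ otherwise.
\item If $\frac{\gamma K}{\lambda+K}>\theta$, let $v_*=\frac{\theta\lambda}{\gamma-\theta}$ and $u_*=\mu(1-\frac{v_*}K)(\lambda+v_*)$. The solution converges uniformly and exponentially to $(u_*,v_*)$ provided that
\[
D\ge\frac{u_*}{4\theta\lambda}\max_{0\le v\le K_0}\frac{v^2d'(v)^2}{d(v)} .
\]
\end{itemize}
\end{proposition}

\end{document}
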